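\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\fC{\mathcal{C}}
\def\fE{\mathcal{E}}
\def\fF{\mathcal{F}}
\def\fH{\mathcal{H}}
\def\fN{\mathcal{N}}
\def\Cee{\mathbb{C}}
\def\Ree{\mathbb{R}}
\def\Tee{\mathbb{T}}
\def\Zee{\mathbb{Z}}
\def\rA{\mathrm{A}}
\def\rB{\mathrm{B}}
\def\rL{\mathrm{L}}
\def\rU{\mathrm{U}}
\def\rW{\mathrm{W}}
\def\mg{\mathfrak{g}}
\def\mn{\mathfrak{u}}
\def\ms{\mathfrak{s}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\av{\mathrm{av}}
\def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\inprod#1#2{\left\langle #1 | #2 \right\rangle}
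\def\norm#1{\left\|#1\right\|}
\def\proof{{\noindent{\bf Proof.}\thickspace}}
\def\endpf{{\hfill$\square$\medskip}}

\begin{document}

\title[The spectrum of $\rB(G)$ for connected groups]
{The spectrum of the Fourier-Stieltjes algebra of a connected group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Gelfand spectrum of the Fourier-Stieltjes algebra $\rB(G)$, in terms of
spectra of measure algebras of abelian groups, for every connected Lie group $G$ whose
quotients have closed adjoint groups. This class contains all nilpotent and all reductive groups,
and all groups locally isomorphic to real algebraic groups. Each character of $\rB(G)$ is obtained by
averaging over a connected normal subgroup $N$, restricting to a coset of the centre of $G/N$,
and applying a character of the Fourier-Stieltjes algebra of that centre. We say exactly which such
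data occur, and we show that this description is valid for no other connected Lie group. As a consequence
we decide, for every almost connected locally compact group, whether the Wiener-Pitt phenomenon
occurs: $\rB(G)$ is regular, is symmetric, or has the Eberlein compactification as its spectrum,
if and only if every quotient of the identity component of $G$ has compact centre.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
The Fourier-Stieltjes algebra $\rB(G)$ of a locally compact group $G$ is a commutative Banach
algebra, and a basic problem about it is to find its spectrum $\Phi_{\rB(G)}$. The closure of $G$
in the spectrum is the Eberlein compactification $G^\fE$, studied by Spronk and Stokke \cite{spronks}.
If $G$ is abelian and not compact, then $\rB(G)$ is the measure algebra of the dual group and
$\Phi_{\rB(G)}$ is much larger than $G^\fE$. This is the Wiener-Pitt phenomenon. The additional
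characters have a well developed theory \cite{rudin,taylor}, although no simple list of them is expected.

For non-abelian groups, Walter \cite{walter,walter1} showed that $\Phi_{\rB(G)}$ is an involutive
semigroup, and it has been computed for particular classes. Cowling \cite{cowling} treated
semisimple groups with finite centre. Liukkonen and Mislove \cite{liukkonenm,liukkonenm1} studied
the symmetry of $\rB(G)$, and compact extensions of nilpotent groups.
We refer to \cite[\S 2.9]{kaniuthl} for a survey, and to \cite{spronkst} for recent work in which
$\rB(G)$ is replaced by subalgebras with accessible spectra. Two general questions present themselves.
For which groups does the Wiener-Pitt phenomenon occur? When it occurs, is there anything
more to it than abelian groups already show?

We answer the second question for a large class of connected Lie groups. Call such a group $G$
{\it totally {\rm (CA)}} if, for every closed normal subgroup $N$, the adjoint group $\Ad(G/N)$ is closed in the
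general linear group of the Lie algebra of $G/N$. Let $Z_N$ denote the centre of $G/N$.
Our main result, Theorem \ref{theo:main}, is that for these groups
\begin{equation}\label{eq:main}
\Phi_{\rB(G)}=\bigsqcup_N\,(G/N)\times_{Z_N}\Psi_N.
\end{equation}
Here $N$ runs through the connected closed normal subgroups of $G$, and $\Psi_N$ is an explicit
closed subset of the spectrum of the measure algebra $\rB(Z_N)$. Thus the Wiener-Pitt phenomenon
for $G$ is entirely abelian in origin. The hypothesis cannot be weakened: every other connected
Lie group has characters which are not of this form.

From this we obtain a complete answer to the first question for almost connected groups
(Theorem \ref{theo:wp}). The Wiener-Pitt phenomenon is absent exactly when every quotient of the identity
component has compact centre. For connected groups this is the class of totally minimal groups, for
which Mayer \cite{mayer} solved a different problem: they are the connected groups on which $\rB(G)$ is
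uniformly dense in the weakly almost periodic functions.

Our strategy descends from that of Cowling, who used the $\rL^p$-integrability of matrix coefficients
to show that a character is detected by the Fourier algebra of a quotient. Howe and Moore \cite{howem}
obtained asymptotic results of the same kind for irreducible representations of algebraic groups,
modulo the projective kernel. Two difficulties stand between such results and (\ref{eq:main}).
A character of $\rB(G)$ may vanish on all coefficients of irreducible representations
of infinite dimension, while the projective kernels in a direct integral vary. Also, a character need not commute with complex
conjugation, so that pointwise information about a function says little about its value at the
character. We therefore prove a decay estimate adapted to the character itself
(Theorem \ref{theo:decay}). It holds for every connected Lie group, and it controls the
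Fourier-Stieltjes norm along each coset of the centre.

\subsection{Plan}
Section \ref{sec:decay} is devoted to the decay estimate. We treat the nilradical in
\S\S\ref{ssec:nil} by a quantitative form of the Mautner phenomenon, and the simple ideals in
\S\S\ref{ssec:simple} by a differential equation of Harish-Chandra type.
In Section \ref{sec:spectrum} we prove (\ref{eq:main}) and locate $G^\fE$ within it.
In Section \ref{sec:wp} we characterise the absence of the Wiener-Pitt phenomenon.
Section \ref{sec:examples} contains examples.

\subsection{The basic objects}\label{ssec:basic}
Representations are continuous and unitary. We write $\lambda_G$ for the left regular representation,
and $\rA(G)$ for the Fourier algebra, whose spectrum is $G$ \cite{eymard}.
The dual of $\rB(G)$ is the von Neumann algebra $\rW^*(G)$ of the universal representation $\omega$.
Each representation $\pi$ extends to $\rW^*(G)$, and the value of $x\in\rW^*(G)$ on the
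coefficient $\inprod{\pi(\cdot)\xi}{\eta}$ is $\inprod{\pi(x)\xi}{\eta}$.
A non-zero $x$ belongs to $\Phi_{\rB(G)}$ if and only if
\begin{equation}\label{eq:grouplike}
(\pi\otimes\sigma)(x)=\pi(x)\otimes\sigma(x)\quad\text{for all representations }\pi,\sigma;
\end{equation}
see \cite{walter} or \cite[\S 3.2]{spronks}. Such an $x$ acts as $1$ in the trivial representation.
Hence $\Phi_{\rB(G)}$ is closed under products and adjoints.

If $Z$ is a closed central subgroup, then $\Ind_Z^G\sigma$ restricts on $Z$ to a multiple of $\sigma$.
Hence restriction maps $\rB(G)$ onto $\rB(Z)$, and we regard $\Phi_{\rB(Z)}$ as a subset of $\Phi_{\rB(G)}$.

For a closed normal subgroup $N$, let $e_N\in\rW^*(G)$ be the central projection onto the
$N$-fixed vectors. We identify $e_N\rW^*(G)$ with $\rW^*(G/N)$. For $u\in\rB(G)$ we let
$u_N\in\rB(G/N)$ be given by $\langle x,u_N\rangle=\langle e_Nx,u\rangle$; this is the mean of $u$
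over the cosets of $N$. For $g\in G/N$ and $y\in\Phi_{\rB(Z_N)}$ we thus have an element $gye_N$ of $\rW^*(G)$, namely
\begin{equation}\label{eq:gye}
\langle gye_N,u\rangle=\bigl\langle y,\,z\mapsto u_N(gz)\bigr\rangle .
\end{equation}
The map $u\mapsto u_N$ need not be multiplicative, so $gye_N$ need not be a character.

Now let $G$ be a connected Lie group, with Lie algebra $\mg$, and let $\fN(G)$ be the set of its
connected closed normal subgroups. We call $x\in\Phi_{\rB(G)}$ {\it faithful} if $e_Nx\neq x$ for
every non-trivial $N\in\fN(G)$. For any $x\in\Phi_{\rB(G)}$, the family of $N\in\fN(G)$ with $e_Nx=x$ is closed
under the formation of closures of products. It therefore has a largest member $N(x)$.
The restriction of $x$ to $\rB(G/N(x))$ is a faithful character, and it determines $x$.

We use the following case of Moore's theorem on the Mautner phenomenon \cite{moore}.
\begin{equation}\label{eq:moore}
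\parbox{4.1in}{\it If $X\in\mg$ and $\ad X$ is nilpotent, then any vector fixed by $\exp(\Ree X)$, in any
representation of $G$, is fixed by the closed normal subgroup generated by $\exp(\Ree X)$.}
\end{equation}

The identity component of a real algebraic group is totally (CA), since its image under an algebraic
representation is closed. The same reasoning applies to any connected Lie group whose adjoint
group is open in a real algebraic group. This covers nilpotent groups, reductive groups,
and groups locally isomorphic to algebraic groups. We need one further class.

\begin{lemma}\label{lem:ca}
Let $G'$ be the commutator subgroup of a connected Lie group $G$.
If $G/\overline{G'}$ is compact, then $G$ is totally {\rm (CA)}.
\end{lemma}

\proof The hypothesis passes to quotients, so it suffices to consider $\Ad(G)$. The commutator subgroup
of a linear analytic group is closed \cite[Ch.\ XVIII]{hochschild}. Hence $\Ad(G')$ is closed
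and equals $\Ad(\overline{G'})$. We have $G=\overline{G'}K$ for a compact set $K$, so
$\Ad(G)=\Ad(G')\Ad(K)$ is closed. \endpf

\section{Decay of coefficients}\label{sec:decay}

In this section $G$ is any connected Lie group, $Z$ is its centre, and $d=\dim\mg$.
We fix an inner product on $\mg$ and put $\norm{g}=\max\{\norm{\Ad g},\norm{\Ad g^{-1}}\}$.
We also fix a {\it positive faithful} element $p$ of $\Phi_{\rB(G)}$. The letters $C,c,\eps$ denote
positive constants which may change from line to line.

\subsection{Test vectors}
A {\it test vector} is a smooth unit vector $\eta$, in some representation $\pi$, for which $\pi(p)\eta\neq0$.
We write $u_\eta=\inprod{\pi(\cdot)\eta}{\eta}$, so that $\langle p,u_\eta\rangle>0$.
By (\ref{eq:grouplike}), a tensor product of test vectors is a test vector. For $u\in\rB(G)$ let
\[
[u](g)=\norm{z\mapsto u(gz)}_{\rB(Z)}.
\]
Then $|u|\leq[u]\leq\norm{u}$ and $[uv]\leq[u][v]$. If $E_Z$ is the spectral measure of $\pi|_Z$,
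then $[u_\eta](g)$ is the total variation of the measure $\inprod{E_Z(\cdot)\pi(g)\eta}{\eta}$. Thus
\begin{equation}\label{eq:bracket}
[u_\eta](g)=\sup\bigl\{|\inprod{\pi(g)T\eta}{\eta}|:T\in\pi(Z)'',\ \norm{T}\leq1\bigr\}
=[u_\eta](g^{-1}).
\end{equation}
The aim of this section is the following estimate.

\begin{theorem}\label{theo:decay}
For every $m>0$ there is a test vector $\eta$ such that
$[u_\eta](g)\leq C\norm{g}^{-m}$ for all $g\in G$.
\end{theorem}

For $X\in\mg$ let $d\pi(X)$ be the skew-adjoint generator of $t\mapsto\pi(\exp tX)$, and let
$\av(X)=\int_0^1\pi(\exp tX)\,dt$. Then
\begin{equation}\label{eq:av}
d\pi(X)\av(X)=\pi(\exp X)-1,\qquad
\norm{\av(X)\eta}^2\leq\int_{-1}^1|u_\eta(\exp tX)|\,dt.
\end{equation}
We call a set $\fC$ of $\ad$-nilpotent unit vectors in $\mg$ {\it good} if there are finitely many
test vectors $\eta_i$, in representations $\pi_i$, such that
\[
\min_i\norm{\av(sW)\eta_i}\leq Cs^{-\eps}\quad\text{for all }W\in\fC,\ s\geq1.
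\]
A finite union of good sets is good.

\begin{lemma}\label{lem:perturb}
Let $\fC$ be good, with test vectors $\eta_i$. There are $C,\eps$ for which the following hold for every $\delta>0$.

{\bf (i)} If $V\in\mg$ and $\dist(V,\fC)\leq\delta$, then there is an $i$ such that
$|\inprod{\zeta}{\eta_i}|\leq C\delta^\eps$ for all $\zeta$ in the domain of $d\pi_i(V)$ with
$\norm{\zeta}\leq1$ and $\norm{d\pi_i(V)\zeta}\leq\delta$.

{\bf (ii)} Let $\eta=\bigotimes_i\eta_i$. If $g\in G$, and some $X\in\mg$ satisfies $|X|\leq\delta$ and
$\dist(\Ad(g)X,\fC)\leq\delta$, then $[u_\eta](g)\leq C\delta^\eps$.
\end{lemma}

\proof {\bf (i)} We may suppose that $\delta\leq1$. Choose $W\in\fC$ with $|V-W|\leq2\delta$, put
$s=\delta^{-1/(d+2)}$, and choose $i$ with $\norm{\av(sW)\eta_i}\leq Cs^{-\eps}$. The smooth vector
\[
\eta'=\int_0^1(1-t)\pi_i(\exp tsW)\eta_i\,dt
\]
satisfies $s\,d\pi_i(W)\eta'=\av(sW)\eta_i-\eta_i$. Since $\ad W$ is nilpotent, we have
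$\norm{\Ad\exp(-tsW)}\leq Cs^d$ for $0\leq t\leq1$. Hence $\norm{d\pi_i(Y)\eta'}\leq Cs^d|Y|$ for $Y\in\mg$. Now
\[
\inprod{\zeta}{\eta_i}=\inprod{\zeta}{\av(sW)\eta_i}+s\inprod{d\pi_i(V)\zeta}{\eta'}
+s\inprod{\zeta}{d\pi_i(V-W)\eta'}.
\]
The modulus of the right side is at most $Cs^{-\eps}+s\delta+Cs^{d+1}\delta\leq C(s^{-\eps}+s^{-1})$.

{\bf (ii)} Put $V=\Ad(g)X$. For a contraction $T\in\pi_i(Z)''$ and $\zeta=\pi_i(g)T\eta_i$ we have
$d\pi_i(V)\zeta=\pi_i(g)T\,d\pi_i(X)\eta_i$, which has norm at most $C\delta$. By (i) and (\ref{eq:bracket}),
$[u_{\eta_i}](g)\leq C\delta^\eps$ for some $i$. Finally $[u_\eta]\leq\prod_i[u_{\eta_i}]$, and
each factor is at most $1$. \endpf

\subsection{The nilradical}\label{ssec:nil}
Let $\mn$ be the nilradical of $\mg$. Its elements are $\ad$-nilpotent on $\mg$.

\begin{lemma}\label{lem:nil}
The unit sphere of $\mn$ is good.
\end{lemma}

\proof Suppose that $\mn\neq0$. Let $\mn_1\subset\mn_2\subset\dots$ be the upper central series of $\mn$, which
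consists of ideals of $\mg$, and let $\fC_j$ be the unit sphere of $\mn_j$. We show by induction that $\fC_j$ is good.

Since $\mn_1$ is abelian, the representation $Y\mapsto\omega(\exp Y)$ of $\mn_1$ has a spectral measure $E$ on $\mn_1^*$.
Let $\Lambda$ be the set of $\ell\in\mn_1^*$ such that $pE(B)\neq0$ for every open neighbourhood $B$ of $\ell$.
The complement of $\Lambda$ is a countable union of open sets $B$ with $E(B)p=0$, so $E(\Lambda)p=p$.
If $\Lambda$ annihilated some non-zero $Y\in\mn_1$, then the range of $p$ would be fixed by $\exp(\Ree Y)$.
By (\ref{eq:moore}) this would contradict the faithfulness of $p$. Hence $\Lambda$ contains a basis $(\ell_i)$ of $\mn_1^*$.

Choose open balls $B_i$ about the $\ell_i$, so small that for each $W\in\fC_1$ there is an $i$ with
$|\ell(W)|\geq c$ for all $\ell\in B_i$. Choose $f_i\in C_c^\infty(B_i)$ equal to $1$ near $\ell_i$.
Then $pf_i(E)\neq0$, so $pf_i(E)\zeta_i\neq0$ for some smooth vector $\zeta_i$.
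The operator $f_i(E)$ is the integral of $\omega(\exp Y)$ against a Schwartz function on $\mn_1$, and
$\Ad\exp Y$ is polynomial in $Y$. Hence $f_i(E)\zeta_i$ is smooth, and its normalisation $\eta_i$ is a test vector.
For $W$ and $i$ as above, the spectral theorem gives $\norm{\av(sW)\eta_i}\leq2/(cs)$. Thus $\fC_1$ is good.

Now suppose that $\fC_j$ is good, with test vectors $\eta_i$, and let $\eta=\bigotimes_i\eta_i$.
We show that the $\eta_i$, together with $\eta$, serve for $\fC_{j+1}$. Let $W\in\fC_{j+1}$ and $s\geq1$.

First suppose that $\dist(W,\mn_1)\leq s^{-1/2}$. Then $\dist(W,\fC_j)\leq2s^{-1/2}$. By (\ref{eq:av}), every vector
$\zeta=\av(sW)^*\zeta_0$ with $\norm{\zeta_0}\leq1$ satisfies $\norm{d\pi_i(W)\zeta}\leq2/s$.
Lemma \ref{lem:perturb} (i) gives $\norm{\av(sW)\eta_i}\leq Cs^{-\eps}$ for some $i$.

Next suppose that $\dist(W,\mn_1)>s^{-1/2}$. As $\mn_1$ is the centre of $\mn$, there is a unit vector
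$X\in\mn$ with $|[W,X]|\geq cs^{-1/2}$. The function
\[
P(t)=\Ad(\exp tsW)X-X
\]
is a polynomial of degree at most $d$, with values in $\mn_j$, and $|P'(0)|\geq cs^{1/2}$. By the Remez inequality,
if a real polynomial of degree at most $d$ has a coefficient of modulus at least $L$, then the
subset of $[-1,1]$ on which its modulus is at most $a$ has measure at most $C(a/L)^{1/d}$.
Hence $|P(t)|\geq s^{1/4}$ for all $t\in[-1,1]$ outside a set of measure $Cs^{-1/(4d)}$.
For these $t$, Lemma \ref{lem:perturb} (ii) applies to $g=\exp tsW$ and the vector $X/|P(t)|$,
with $\delta=s^{-1/4}$. It gives $|u_\eta(\exp tsW)|\leq Cs^{-\eps}$. By (\ref{eq:av}), after decreasing $\eps$, we have
$\norm{\av(sW)\eta}\leq Cs^{-\eps}$. \endpf

\subsection{Simple ideals}\label{ssec:simple}
For simple groups with finite centre, the estimate which we need is well known \cite{cowling1}.
We must allow an infinite centre, so we give a proof. It uses the classical device of Harish-Chandra;
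compare \cite{casselmanm}.

\begin{lemma}\label{lem:simple}
Let $\ms$ be a non-compact simple ideal of $\mg$. There is a good set $\fC\subset\ms$ such that
for each $g\in G$ some $X\in\ms$ satisfies
\[
\Ad(g)X\in\fC\quad\text{and}\quad|X|\leq C\norm{\Ad(g)|_\ms}^{-1}.
\]
\end{lemma}

\proof Fix a Cartan decomposition $\ms=\mathfrak{k}\oplus\mathfrak{p}$, with involution $\theta$, a maximal abelian
subspace $\mathfrak{a}$ of $\mathfrak{p}$, and a positive system of restricted roots with highest root $\beta$.
Let $S$ and $K$ be the analytic subgroups of $G$ corresponding to $\ms$ and $\mathfrak{k}$. The group $\Ad(K)$ is compact.
Choose an $\mathfrak{sl}_2$-triple $(H,X_+,-\theta X_+)$, with $H\in\mathfrak{a}$ and $X_+$ in the root space of $\beta$.
Let $\fC$ consist of the normalisations of the vectors in $\Ad(K)X_+$.

We can write $\Ad(g)|_\ms=\Ad(k\exp(Y)k')|_\ms$, with $k,k'\in K$ and $Y$ in the closed positive chamber.
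The norm of this operator is comparable to $e^{\beta(Y)}$. So a suitable multiple $X$ of $\Ad(k')^{-1}X_+$
has the stated properties. It remains to show that $\fC$ is good.

Let $\tau$ be an irreducible representation of $G$ without non-zero $S$-fixed vectors, and let $\zeta$ be a smooth
vector. We claim that, for constants depending on $\tau$ and $\zeta$,
\begin{equation}\label{eq:irred}
|\inprod{\tau(\exp sW)\zeta}{\zeta}|\leq C(1+|s|)^{-\eps}\quad\text{for }s\in\Ree,\ W\in\fC.
\end{equation}
Put $a_t=\exp tH$. The Cartan decomposition of the universal cover of $\SL_2(\Ree)$ gives
$\exp sX_+\in Ka_tK$ for some $t\geq0$ with $e^t\geq|s|$. So it suffices to show that the functions
\[
f(t)=\inprod{\tau(a_t)\xi}{\xi'},\qquad\xi,\xi'\in\tau(K)\zeta,
\]
are $O(e^{-\eps t})$ on $[0,\infty)$, uniformly in $\xi,\xi'$. Each element of the enveloping algebra
is bounded on $\tau(K)\zeta$, as $\Ad(K)$ is compact. Also $\tau(a_t)\to0$ weakly as $t\to\infty$. Indeed, the relation
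$\exp(sX_+)a_t=a_t\exp(se^{-2t}X_+)$ shows that the range of any weak cluster point is fixed by $\exp(\Ree X_+)$,
hence by $S$, by (\ref{eq:moore}). Thus each derivative of $f$ is bounded uniformly in $\xi,\xi'$, and tends to $0$.

Let $\mathfrak{l}$ be the centraliser of $H$ in $\ms_\Cee$, and let $\mathfrak{n}^-$ be the sum of the eigenspaces of
$\ad H$ with negative eigenvalues. These eigenvalues are integers. The Harish-Chandra homomorphism
$\gamma$, from the centre of $\rU(\ms_\Cee)$ to the centre of $\rU(\mathfrak{l})$, satisfies
$D-\gamma(D)\in\mathfrak{n}^-\rU(\ms_\Cee)$. The centre of $\rU(\mathfrak{l})$ is a finitely generated
module over the image of $\gamma$, so $H$ is integral over that image. Hence there are central elements $D_j$ of $\rU(\ms_\Cee)$ with
\[
H^n+D_1H^{n-1}+\dots+D_n\in\mathfrak{n}^-\rU(\ms_\Cee).
\]
Since $\ms$ is a direct summand of $\mg$, the $D_j$ are central in $\rU(\mg_\Cee)$, and so they act by scalars on
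the smooth vectors of $\tau$. If $[H,Y]=-kY$, then $\tau(a_t)d\tau(Y)=e^{-kt}d\tau(Y)\tau(a_t)$.
It follows that there is a monic polynomial $R$, depending only on $\tau$, for which
\[
|R(d/dt)f(t)|\leq Ce^{-t}\quad\text{for }t\geq0,
\]
uniformly in $\xi,\xi'$. Now suppose that $h(t)\to0$ and $h'-rh=O(e^{-\eps t})$. Then $h=O(e^{-\eps't})$
for some $\eps'>0$: integrate from $\infty$ if $\mathrm{Re}\,r\geq0$, and from $0$ otherwise. The new constants depend only on $r$,
the old constants, and a bound for $|h(0)|$. Applying this to the linear factors of $R$ in turn proves (\ref{eq:irred}).

As $p$ is faithful, $p(1-e_{\overline{S}})\neq0$. So there are $\zeta_0$ in the range of $1-e_{\overline{S}}$ and
$\varphi\in C_c^\infty(G)$ such that $\zeta=\omega(\varphi)\zeta_0$ satisfies $p\zeta\neq0$.
The cyclic representation generated by $\zeta_0$ is separable. We write it as a direct integral
of irreducible representations $\tau_z$. Almost every $\tau_z$ has no non-zero $S$-fixed vector, and the
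components $\zeta_z$ of $\zeta$ are smooth. Let $\Omega_n$ be the measurable set of those $z$ for which
\[
|\inprod{\tau_z(\exp sW)\zeta_z}{\zeta_z}|\leq n(1+|s|)^{-1/n}\norm{\zeta_z}^2\quad\text{for all }s\in\Ree,\ W\in\fC.
\]
By (\ref{eq:irred}) these sets increase to a conull set. The vectors $1_{\Omega_n}\zeta$ are smooth and converge
to $\zeta$, so one of them normalises to a test vector $\eta$. We have
$|u_\eta(\exp sW)|\leq n(1+|s|)^{-1/n}$ for $W\in\fC$, so $\fC$ is good by (\ref{eq:av}). \endpf

\subsection{Proof of Theorem \ref{theo:decay}}
Let $\fC$ be the union of the unit sphere of $\mn$ and the sets provided by Lemma \ref{lem:simple},
one for each non-compact simple ideal. If $\fC$ is empty, then $G$ is compact and there is nothing to prove.
Otherwise let $\eta$ be the test vector given by Lemma \ref{lem:perturb} (ii). For $g\in G$, let $b=b(g)$ be the maximum of
$1$ and the norms of $\Ad g$ and $\Ad g^{-1}$ on $\mn$ and on the non-compact simple ideals.
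Lemma \ref{lem:perturb} (ii) and the symmetry in (\ref{eq:bracket}) give
\begin{equation}\label{eq:b}
[u_\eta](g)\leq Cb^{-\eps}.
\end{equation}

We claim that the norm of $\Ad g$ on $\mg/\mn$ is at most $c_0b^2$, for a constant $c_0$. Let $\mathfrak{r}$ be the radical of $\mg$.
Since $[\mg,\mathfrak{r}]\subset\mn$, the $G$-module $\mg/\mn$ is the direct sum of the trivial module $\mathfrak{r}/\mn$
and the images of the simple factors $\mathfrak{q}$ of a Levi subalgebra. The action on a compact factor is bounded.
If $[\mathfrak{q},\mn]=0$, then $[\mathfrak{q},\mathfrak{r}]=[\mathfrak{q},[\mathfrak{q},\mathfrak{r}]]=0$. In this case $\mathfrak{q}$ is an ideal of $\mg$,
and the definition of $b$ accounts for it. Otherwise, let $\mathfrak{c}$ be the centraliser of $\mn$ in $\mg$. This is an ideal
which does not contain $\mathfrak{q}$, so the image of $\mathfrak{q}$ in $\mg/\mn$ is a quotient module of $\mg/\mathfrak{c}$.
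But $\ad$ embeds $\mg/\mathfrak{c}$ equivariantly in $\mathrm{End}(\mn)$, on which $g$ acts with norm at most $b^2$.
The claim follows.

Put $a=\norm{\Ad g}$. If $a\leq2c_0b^3$, then (\ref{eq:b}) gives $[u_\eta](g)\leq Ca^{-\eps/3}$.
Otherwise choose $X$ with $|X|=1/a$ and $|\Ad(g)X|=1$. By the claim,
\[
\dist(\Ad(g)X,\mn)\leq c_0b^2/a\leq\min\{\tfrac12,Ca^{-1/3}\}.
\]
So $\Ad(g)X$ is within $Ca^{-1/3}$ of the unit sphere of $\mn$, and Lemma \ref{lem:perturb} (ii) again gives
$[u_\eta](g)\leq Ca^{-\eps/3}$. The same applies to $g^{-1}$, so $[u_\eta](g)\leq C\norm{g}^{-\eps/3}$.
A sufficiently high tensor power of $\eta$ is the required test vector. \endpf

\section{The spectrum}\label{sec:spectrum}

In this section $G$ is a connected Lie group with centre $Z$.

\subsection{Faithful characters}
We realise $\pi\otimes\lambda_{G/Z}$ on $\rL^2(G/Z;\fH_\pi)$, where $h\in G$ sends $F$ to the function
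$gZ\mapsto\pi(h)F(h^{-1}gZ)$.

\begin{theorem}\label{theo:faithful}
Suppose that $\Ad(G)$ is closed. Then every faithful $x\in\Phi_{\rB(G)}$ is of the form $x=gy$,
with $g\in G$ and $y\in\Phi_{\rB(Z)}$.
\end{theorem}

\proof We first show that $\lambda_{G/Z}(x)\neq0$. The element $p=xx^*$ is a positive character,
and it is faithful because its range has the same closure as that of $x$.

By hypothesis, $G/Z$ is isomorphic to the closed subgroup $L=\Ad(G)$ of $\GL(\mg)$.
The left Haar measure in $L$ of $\{g:\norm{g}\leq r\}$ grows at most polynomially in $r$. To see this, fix a compact symmetric
neighbourhood $U$ of $1$ in $\GL(\mg)$, and take a maximal family of points $g_i$ of this set for which the sets $g_iU$ are disjoint.
Their number is polynomially bounded, by comparison of volumes in $\GL(\mg)$, and the sets $g_i(U^2\cap L)$ form a cover.
Hence Theorem \ref{theo:decay} provides a test vector $\eta$ for $p$, in a representation $\pi$, such that $[u_\eta]$
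is integrable on $G/Z$.

Let $Q$ be the projection onto the closure of $\pi(Z)''\eta$. This space is identified with $\rL^2(\mu)$, where
$\mu=\inprod{E_Z(\cdot)\eta}{\eta}$. The vector $Q\pi(g)\eta$ corresponds to the density $f$ of
$\inprod{E_Z(\cdot)\pi(g)\eta}{\eta}$ with respect to $\mu$. As $E_Z$ commutes with $\pi(g)$, we have $|f|\leq1$. Therefore
\begin{equation}\label{eq:Q}
\norm{Q\pi(g)\eta}^2=\int|f|^2\,d\mu\leq\int|f|\,d\mu=[u_\eta](g).
\end{equation}
The projection $Q$ commutes with $\pi(Z)$, so we may define
\[
\Gamma=\bigl\{(\zeta,F)\in\fH_\pi\oplus\rL^2(G/Z;\fH_\pi):F(gZ)=\pi(g)Q\pi(g)^{-1}\zeta\text{ a.e.}\bigr\}.
\]
This is a closed subspace, invariant under $\pi\oplus(\pi\otimes\lambda_{G/Z})$, and hence under $p$.
By (\ref{eq:Q}) and (\ref{eq:bracket}), it contains a pair $(\eta,F)$. If $\lambda_{G/Z}(p)=0$, then
(\ref{eq:grouplike}) shows that $(\pi(p)\eta,0)\in\Gamma$. Then $Q\pi(g)^{-1}\pi(p)\eta=0$ for almost all $g$, and by continuity for $g=e$.
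This gives $\inprod{\pi(p)\eta}{\eta}=0$, which is false. Thus $\lambda_{G/Z}(x)\neq0$.

The restriction of $x$ to $\rA(G/Z)$ is therefore evaluation at some point $gZ$.
The character $y=g^{-1}x$ satisfies $\lambda_{G/Z}(y)=1$. Let $T\in\omega(Z)'$. The operator
which sends $F$ to $hZ\mapsto\omega(h)T\omega(h)^{-1}F(hZ)$ commutes with $\omega\otimes\lambda_{G/Z}$.
Hence it commutes with $(\omega\otimes\lambda_{G/Z})(y)=y\otimes1$. It follows that, for each vector $\xi$,
the continuous function $h\mapsto[y,\omega(h)T\omega(h)^{-1}]\xi$ vanishes almost everywhere. So $y$ commutes with $T$.
Thus $y\in\omega(Z)''$, and $y$ annihilates every element of $\rB(G)$ which vanishes on $Z$.
Since restriction maps $\rB(G)$ onto $\rB(Z)$, we have $y\in\Phi_{\rB(Z)}$. \endpf

\subsection{Characters which come from quotients}
Fix $N\in\fN(G)$. Let $\fF_N$ be the set of equivalence classes of non-trivial finite dimensional irreducible
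representations of $N$ which are fixed under conjugation by $G$.

\begin{lemma}\label{lem:types}
Let $\pi$ be a representation of $G$, and let $\tau$ be a non-trivial finite dimensional irreducible
subrepresentation of $\pi|_N$. Then $\tau\in\fF_N$, and the $\tau$-isotypic subspace is $G$-invariant.
\end{lemma}

\proof If $\xi\neq0$ is $\tau$-isotypic, then $\pi(g)\xi$ is isotypic for the conjugate of $\tau$ by $g$.
For $g$ near $e$ it is not orthogonal to $\xi$, so this conjugate is equivalent to $\tau$.
Such elements $g$ generate $G$. \endpf

Let $\chi\in\fF_N$ be one dimensional. For $g\in G$ and $z\in Z_N$, with representative $\tilde{z}\in G$, put
\[
\beta_\chi(g,z)=\chi(g\tilde{z}g^{-1}\tilde{z}^{-1}),\qquad
Z_\chi=\{z\in Z_N:\beta_\chi(\cdot,z)=1\}.
\]
Since $\chi$ is fixed by $G$, the function $\beta_\chi$ is well defined and is a character in each variable.
We can now define the sets which appear in (\ref{eq:main}). If $\fF_N$ has a member of dimension greater than one,
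we put $\Psi_N=\varnothing$. Otherwise we put
\[
\Psi_N=\bigl\{y\in\Phi_{\rB(Z_N)}:y\text{ annihilates }\rA(Z_N/Z_\chi)\text{ for every }\chi\in\fF_N\bigr\}.
\]
This is a closed $Z_N$-invariant subset of $\Phi_{\rB(Z_N)}$. It is the whole spectrum if $\fF_N$ is empty,
and it is empty if $Z_\chi=Z_N$ for some $\chi$.

\begin{lemma}\label{lem:kill}
Let $G$ be totally {\rm (CA)}, let $\chi\in\fF_N$ be one dimensional, and let $y\in\Phi_{\rB(Z_N)}$.
Then the following are equivalent:

{\bf (i)} $y$ annihilates $\rA(Z_N/Z_\chi)$;

{\bf (ii)} whenever $\sigma$ and $\sigma'$ are representations of $G$ in which $N$ acts by the scalars $\chi$ and $\bar{\chi}$, respectively,
the representation $\rho=\sigma\otimes\sigma'$ of $G/N$ satisfies $\rho(y)=0$.
\end{lemma}

\proof The group $G_\chi=G/\ker\chi$ is a central extension of $G/N$ by $\Tee$. Its centre $D$ is the preimage of $Z_\chi$.

Suppose that (ii) holds. Extend $\chi$ to a character $\psi$ of $D$ and let $\sigma=\Ind_D^{G_\chi}\psi$.
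Then $\sigma\otimes\bar{\sigma}$ is a multiple of the regular representation of $G_\chi/D=(G/N)/Z_\chi$.
Its restriction to $Z_N$ is a multiple of $\lambda_{Z_N/Z_\chi}$, so (i) holds.

For the converse we first show that $g\mapsto\beta_\chi(g,\cdot)$ maps $G$ onto the dual group of $Z_N/Z_\chi$.
Consider the injective homomorphism $j:z\mapsto\beta_\chi(\cdot,z)$ from $Z_N/Z_\chi$ to the dual group of $G/\overline{G'}$.
In $G_\chi$ we have $\tilde{z}g\tilde{z}^{-1}=\beta_\chi(g,z)^{-1}g$. So if $j(z_n)$ converges, then $\Ad(\tilde{z}_n)$ converges
on the Lie algebra of $G_\chi$. As $\Ad(G_\chi)$ is closed, and hence isomorphic to $G_\chi/D$, the sequence $(z_n)$
converges in $Z_N/Z_\chi$. Thus $j$ is an isomorphism onto a closed subgroup, and surjectivity follows by Pontryagin duality.

Let $M$ be the representation of $Z_N$ on $\rL^2(G)$ in which $z$ acts as multiplication by $\beta_\chi(\cdot,z)$.
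By what we have just shown, its coefficients are Fourier transforms of integrable functions on the dual of $Z_N/Z_\chi$.
So (i) implies that $M(y)=0$. With $\rho$ as in (ii), we have
\[
(\sigma(g)\otimes1)\rho(z)(\sigma(g)\otimes1)^*=\beta_\chi(g,z)\rho(z).
\]
Hence multiplication by $g\mapsto\sigma(g)\otimes1$, on $\rL^2(G;\fH_\rho)$, intertwines the representations
$1\otimes\rho$ and $M\otimes\rho$ of $Z_N$. Since $(M\otimes\rho)(y)=M(y)\otimes\rho(y)=0$, we obtain $\rho(y)=0$. \endpf

\begin{proposition}\label{prop:which}
Let $G$ be totally {\rm (CA)}, $N\in\fN(G)$ and $y\in\Phi_{\rB(Z_N)}$. Then $ye_N$ is a character of $\rB(G)$
if and only if $y\in\Psi_N$.
\end{proposition}

\proof Suppose that $x=ye_N$ is a character, and let $\tau\in\fF_N$ have dimension $n$.
The formula $\tau(h)\mapsto\tau(ghg^{-1})$, for $h\in N$, defines an action of $G$ on the $n\times n$ matrices by
$*$-automorphisms. Let $\sigma$ be the resulting representation on the matrices of trace zero.
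By Schur's lemma it has no non-zero $N$-fixed vectors, so $\sigma(x)=0$. If $n>1$, then $\sigma\otimes\bar{\sigma}$ contains
the trivial representation, which contradicts (\ref{eq:grouplike}). Hence $\fF_N$ consists of characters.
If $N$ acts in $\sigma$ by $\chi\in\fF_N$, then $\sigma(x)=0$, so $(\sigma\otimes\sigma')(x)=0$ for every $\sigma'$.
By Lemma \ref{lem:kill}, $y\in\Psi_N$.

Conversely, let $y\in\Psi_N$ and $x=ye_N$. It suffices to check (\ref{eq:grouplike}) when each of $\pi$ and $\sigma$
either is trivial on $N$ or has no non-zero $N$-fixed vectors. If both are trivial on $N$, it holds because $y$ is a character.
If just one is, then both sides vanish. In the remaining case the right side vanishes.
The $N$-fixed vectors of $\pi\otimes\sigma$ are Hilbert-Schmidt intertwiners from $\bar{\sigma}|_N$ to $\pi|_N$, so they come from
finite dimensional subrepresentations of $N$. By Lemma \ref{lem:types} they form the subrepresentation
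$\bigoplus_{\chi\in\fF_N}\pi_\chi\otimes\sigma_{\bar{\chi}}$, where subscripts denote isotypic parts.
By Lemma \ref{lem:kill}, $y$ vanishes on it. So the left side vanishes as well. \endpf

\subsection{The main theorem}
We write $(G/N)\times_{Z_N}\Psi_N$ for the quotient of $(G/N)\times\Psi_N$ by the identifications
$(gz,y)\sim(g,zy)$, for $z\in Z_N$.

\begin{theorem}\label{theo:main}
For a connected Lie group $G$ the following are equivalent:

{\bf (i)} $G$ is totally {\rm (CA)};

{\bf (ii)} every character of $\rB(G)$ has the form $gye_N$ of (\ref{eq:gye}), for some $N\in\fN(G)$,
$g\in G/N$ and $y\in\Phi_{\rB(Z_N)}$.

\noindent When these conditions hold, the map $(N,g,y)\mapsto gye_N$ is a bijection
\[
\bigsqcup_{N\in\fN(G)}(G/N)\times_{Z_N}\Psi_N\longrightarrow\Phi_{\rB(G)}.
\]
\end{theorem}

\proof Assume (i), and let $x\in\Phi_{\rB(G)}$ and $N=N(x)$. Theorem \ref{theo:faithful}, applied to $G/N$, gives
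$x=gye_N$. This proves (ii). By Proposition \ref{prop:which}, an element $gye_N$ is a character
exactly when $y\in\Psi_N$. So the map is well defined and surjective.

For injectivity, let $x=gye_N$ be a character, and let $M=N(x)/N$. In the regular representation of $(G/N)/Z_N$ the
element $x$ acts as the unitary given by $g$. Hence $M\subset Z_N$. If $\psi$ is a character of $Z_N$, then $\psi$ is
invertible in $\rB(Z_N)$, so $\langle y,\psi\rangle\neq0$. Hence $x$ is invertible in $\Ind_{Z_N}^{G/N}\psi$, which forces $\psi|_M=1$.
Thus $M$ is trivial, and $N=N(x)$ is determined by $x$. The coset $gZ_N$ is determined by the restriction of $x$ to
$\rA((G/N)/Z_N)$. Once $g$ is chosen, $y$ is determined because $\rB(G/N)$ restricts onto $\rB(Z_N)$.

Now suppose that (i) fails, so that $\Ad(G_1)$ is not closed for some quotient $G_1=G/N$. By a theorem of Mal'cev
\cite[Ch.\ XVI]{hochschild}, there is a one-parameter subgroup $\gamma$ of $G_1$ such that the closure $T$ of $\Ad\gamma(\Ree)$ is
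compact and contains some $a\notin\Ad(G_1)$. Then $\gamma$ is a proper map, since otherwise $\gamma(\Ree)$ would be
relatively compact and we would have $T\subset\Ad(G_1)$. The automorphism group of $G_1$ is closed in that of its Lie algebra.
So $T$ acts on $G_1$ by automorphisms, and it fixes $\gamma$. The set
\[
R=\{(\gamma(t),\Ad\gamma(-t)):t\in\Ree\}
\]
is a closed central subgroup of $G_1\rtimes T$. Let $G_2=(G_1\rtimes T)/R$. The natural map $G_1\to G_2$ has discrete kernel,
and it sends $\gamma(t)$ to the class of $(e,\Ad\gamma(t))$.

Choose $t_n$ with $\Ad\gamma(t_n)\to a$, and let $x\in G^\fE$ be a cluster point of a sequence of representatives of the $\gamma(t_n)$.
Then $x$ acts as a unitary on $\rL^2(G_2)$. It acts as translation by $a$ on $\rL^2(L)$, where $L$ is the closure of $\Ad(G_1)$.
Suppose that $x=gye_M$, with $M\in\fN(G)$. The first of these facts shows that $M$ acts trivially on $\rL^2(G_2)$.
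As $M$ is connected, $M\subset N$. Then $Z_M$ maps into the centre of $G_1$, so $y$ acts as the identity on $\rL^2(L)$.
Hence $a\in\Ad(G_1)$, a contradiction. Thus (ii) fails. \endpf

The theorem reduces the computation of the spectrum of any $u\in\rB(G)$ to abelian harmonic analysis.
It also locates the Eberlein compactification. The description of $G^\fE$ below is close in spirit to the results of
Ruppert \cite{ruppert} and Mayer \cite{mayer} on weakly almost periodic compactifications.

\begin{corollary}\label{cor:main}
Let $G$ be a totally {\rm (CA)} connected Lie group.

{\bf (i)} An element $u$ of $\rB(G)$ is invertible if and only if, for all $N\in\fN(G)$ and $g\in G/N$,
the Gelfand transform of $z\mapsto u_N(gz)$ has no zero on $\Psi_N$.

{\bf (ii)} Every positive element of $\Phi_{\rB(G)}$, and in particular every idempotent, is central in $\rW^*(G)$.

{\bf (iii)} For $y\in\Psi_N$, the character $gye_N$ belongs to $G^\fE$ if and only if $y\in(Z_N)^\fE$.
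\end{corollary}

\proof Part (i) is immediate. If $x=gye_N$, then $x^*x=y^*ye_N$ is central. Hence so is its positive square root.
A contractive idempotent is a projection, so we have (ii).

Suppose that $gye_N$ is the limit of a net $(g_i)$ from $G$. Testing on $\rA((G/N)/Z_N)$ and passing to a subnet, we can write
$g_iN=h_iz_i$, with $h_i\to g$ and $z_i\in Z_N$. Elements of $\rB(G/N)$ are uniformly continuous, so $z_i\to y$.

Conversely, let $y=\lim_iz_i$, and let $x'\in G^\fE$ be a cluster point of representatives of the $z_i$.
By \cite{deleeuwg}, the closure of $N$ in $G^\fE$ contains the projection $f_N$ onto the closed span of the finite dimensional
$N$-invariant subspaces. By Lemma \ref{lem:types}, the range of $f_N$ is the sum of the $N$-fixed vectors, on which $x'$ acts as $y$,
and of representations $\sigma$ in which $N$ acts by some $\chi\in\fF_N$. For such $\sigma$, Lemma \ref{lem:kill} gives
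$\sigma(x')\otimes\overline{\sigma(x')}=(\sigma\otimes\bar{\sigma})(y)=0$. Hence $ye_N=x'f_N\in G^\fE$. \endpf

\section{The Wiener-Pitt phenomenon}\label{sec:wp}

Let $G$ be a locally compact group. Following \cite[\S 3.2]{spronks}, we let $\rA(\pi)$ be the closed subalgebra of $\rB(G)$
generated by the coefficients of $\pi$. We call $\pi$ {\it spectrally natural} if every character of $\rA(\pi)$ is continuous
for the uniform norm. We begin with an elementary observation, which confirms both parts of the conjecture made there.

\begin{proposition}\label{prop:natural}
If $\pi$ is spectrally natural and $\rA(\sigma)\subset\rA(\pi)$, then $\sigma$ is spectrally natural.
In particular this holds for every $\sigma$ quasi-contained in $\lambda_G$.
\end{proposition}

\proof A representation $\pi$ is spectrally natural if and only if the spectral radius of each $u\in\rA(\pi)$ equals $\norm{u}_\infty$.
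The spectral radius $\lim_n\norm{u^n}^{1/n}$ is the same in every closed subalgebra which contains $u$.
Finally, $\lambda_G$ is spectrally natural because $\Phi_{\rA(G)}=G$. \endpf

Recall that $\rB(G)$ is {\it symmetric} if each of its real-valued elements has real spectrum.
It is {\it regular} if Gelfand transforms separate points from closed subsets of $\Phi_{\rB(G)}$.
We write $G_0$ for the identity component of $G$.

\begin{theorem}\label{theo:wp}
Let $G$ be a locally compact group for which $G/G_0$ is compact. Then the following are equivalent:

{\bf (i)} every representation of $G$ is spectrally natural;

{\bf (ii)} $\Phi_{\rB(G)}=G^\fE$;

{\bf (iii)} $\rB(G)$ is regular;

{\bf (iv)} $\rB(G)$ is symmetric; and

{\bf (v)} every quotient of $G_0$ by a closed normal subgroup has compact centre.

\noindent If $G$ is a connected Lie group and these conditions hold, then $\Phi_{\rB(G)}$ is the disjoint union of the
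groups $G/N$, taken over those $N\in\fN(G)$ for which $\fF_N$ is empty.
\end{theorem}

The substance of the theorem is that (v) implies the other conditions. The use of a non-compact centre
to destroy symmetry is a familiar idea; see \cite{liukkonenm}.

\medskip
\proof Condition (ii) says that $\omega$ is spectrally natural, so it is equivalent to (i) by Proposition \ref{prop:natural}.
A function in $\rB(G)$ whose Gelfand transform vanishes on $G$ is zero, so (iii) implies (ii). It is clear that (ii) implies (iv).

By the Gleason-Yamabe theorem, $G$ has arbitrarily small compact normal subgroups $K$ for which $G/K$ is a Lie group with
finitely many components. For such $K$, the group $(G/K)_0$ is a quotient of $G_0$, and the algebra $\rB(G/K)$ is a
finite direct sum of copies of $\rB((G/K)_0)$. The union of the algebras $\rB(G/K)$ is dense in $\rB(G)$.

Suppose that (v) fails. After dividing by a compact normal subgroup, we have a Lie quotient $Q$ of $G_0$ with non-compact centre $Z(Q)$.
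As $Q$ has no small subgroups, it is a quotient of $(G/K)_0$ for some $K$ as above. Symmetry passes to quotient algebras.
It also passes to closed unital conjugation-invariant subalgebras, since a compact subset of $\Ree$ does not separate the plane.
So (iv) would imply, in turn, the symmetry of $\rB(G/K)$, $\rB((G/K)_0)$, $\rB(Q)$ and $\rB(Z(Q))$.
The last of these is the measure algebra of a non-discrete abelian group, which is not symmetric \cite[\S 5.3]{rudin}.
Thus (iv) implies (v).

It remains to show that (v) implies (iii). We use the following remark. A commutative unital Banach algebra is regular if
it has a family of regular closed unital subalgebras which together separate the points of its spectrum.
Indeed, let $F$ be a closed set and $x\notin F$. For each $x'\in F$, one of the subalgebras contains an element whose transform is $1$ at $x$
and vanishes near $x'$. A finite product of these elements vanishes on $F$. In view of this remark and the second paragraph of the proof,
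we may suppose that $G$ is a connected Lie group.

By (v) the abelian group $G/\overline{G'}$ is compact, so $G$ is totally (CA) by Lemma \ref{lem:ca}.
Each $Z_N$ is compact, so $\Phi_{\rB(Z_N)}=Z_N$. No point of $Z_N$ annihilates an algebra $\rA(Z_N/Z_\chi)$.
Hence $\Psi_N=Z_N$ if $\fF_N$ is empty, and $\Psi_N=\varnothing$ otherwise. Theorem \ref{theo:main} now gives the last assertion
of the statement.

Suppose that two characters $ge_N$ and $g'e_{N'}$ agree on $\rA(G/N)$ and on $\rA(G/N')$.
Then $N'$ fixes a non-zero vector in $\rL^2(G/N)$, so its image in $G/N$ is relatively compact.
Hence $\rL^2(G/N)$ is spanned by finite dimensional $N'$-invariant subspaces. As $\fF_{N'}$ is empty, Lemma \ref{lem:types}
shows that $N'\subset N$. By symmetry $N=N'$, and then $g=g'$ in $G/N$.
Thus the regular algebras $\Cee1+\rA(G/N)$ separate the points of $\Phi_{\rB(G)}$, and $\rB(G)$ is regular. \endpf

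In particular, Wiener's lemma holds on the groups which satisfy (v): if $u\in\rB(G)$ and $\inf|u|>0$, then $1/u\in\rB(G)$.

\section{Examples}\label{sec:examples}

We shall use the fact that $\Psi_N$ is empty if some one dimensional representation of $G$ is non-trivial on $N$.
Indeed, its restriction $\chi$ then belongs to $\fF_N$, and $Z_\chi=Z_N$.

\begin{example}
Let $G$ be the three dimensional Heisenberg group, with centre $Z\cong\Ree$. By the fact above, only $N=\{e\}$ and
$N=Z$ contribute. In the second case $Z_N=\Ree^2$, and $Z_\chi=\{0\}$ for each $\chi\in\fF_N$. Hence
\[
\Phi_{\rB(G)}=\bigl(G\times_\Ree\Phi_{\rB(\Ree)}\bigr)\sqcup\bigl(\Phi_{\rB(\Ree^2)}\setminus\Ree^2\bigr).
\]
Thus $u\in\rB(G)$ is invertible if and only if its restriction to each coset of $Z$ is invertible in $\rB(\Ree)$,
and $u_Z$ is invertible in $\rB(\Ree^2)$ modulo $\rA(\Ree^2)$.
\end{example}

\begin{example}
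{\bf (i)} For the $ax+b$-group, only the trivial subgroup and the group of translations contribute, and $\fF_N$ is empty for both.
We recover the decomposition $\Phi_{\rB(G)}=G\sqcup\Phi_{\rB(\Ree)}$.

{\bf (ii)} The universal cover $G$ of $\SL_2(\Ree)$ has centre $\Zee$, and
\[
\Phi_{\rB(G)}=\bigl(G\times_\Zee\Phi_{\rB(\Zee)}\bigr)\sqcup\{e_G\}.
\]

{\bf (iii)} The Poincar\'{e} group $G=\Ree^4\rtimes\mathrm{SO}_0(1,3)$ satisfies condition (v) of Theorem \ref{theo:wp}, and
$\Phi_{\rB(G)}=G^\fE=G\sqcup\mathrm{SO}_0(1,3)\sqcup\{e_G\}$.
\end{example}

\begin{example}
Let $G=H\rtimes\SL_2(\Ree)$ be the Jacobi group, where $H$ is the Heisenberg group. Then $\fN(G)$ consists of
$\{e\}$, the centre $Z\cong\Ree$, $H$ and $G$. The group $G/Z$ has trivial centre, while $\fF_Z$ is not empty.
So $\Psi_Z=\varnothing$, and the quotient $G/Z$ makes no contribution:
\[
\Phi_{\rB(G)}=\bigl(G\times_\Ree\Phi_{\rB(\Ree)}\bigr)\sqcup\SL_2(\Ree)\sqcup\{e_G\}.
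\]
This group is perfect, yet it exhibits the Wiener-Pitt phenomenon. The phenomenon disappears when we divide by a lattice in $Z$.
\end{example}

\begin{example}
The Mautner group $\Cee^2\rtimes\Ree$, in which $\Ree$ acts through a dense subgroup of $\Tee^2$, is not totally (CA).
By Theorem \ref{theo:wp} it exhibits the Wiener-Pitt phenomenon, and by Theorem \ref{theo:main} it has characters which are not
of the form (\ref{eq:gye}). Theorem \ref{theo:decay} applies to it, but we have not determined its spectrum.
In particular, we do not know whether Corollary \ref{cor:main} (ii) holds for this group.
\end{example}

\end{document}
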